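\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Oriented $\vee$-systems and Hermitian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Oriented $\vee$-systems describe logarithmic solutions of the oriented associativity equations. Unlike $\vee$-systems and Dunkl systems, they are defined without a metric. We show that in dimension at least three the metric reappears: an irreducible oriented $\vee$-system with non-zero weights belongs to a linear family, parametrized by a rational space of weights, whose real members preserve a Hermitian form. It follows that the arrangement is defined over a totally real or CM field, and that the solution has a scalar prepotential exactly when the arrangement is real.
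\end{abstract}
\subjclass[2020]{Primary 32S22; Secondary 53D45, 14D07, 34M56}
\maketitle

\section{Introduction}\label{sec-1}
Let $V$ be a complex vector space of dimension $n$ and $\Delta\subset V^*$ a finite set of pairwise non-collinear covectors. Attach a non-zero vector $a_\alpha\in V$ to each $\alpha\in\Delta$. The second derivatives of the vector potential $f(z)=\sum_\alpha\alpha(z)\log\alpha(z)\,a_\alpha$ define a commutative product on $V$, in which multiplication by $u$ is the Gaudin hamiltonian
\[
H(u)=\sum_{\alpha\in\Delta}\frac{\alpha(u)}{\alpha(z)}\,t_\alpha,
\qquad t_\alpha=\alpha\otimes a_\alpha\colon v\mapsto\alpha(v)a_\alpha .
\]
The oriented associativity equations of Losev and Manin \cite{LM} ask for this product to be associative. Call the intersection $X$ of $\Delta$ with a plane in $V^*$ a \emph{double flat} if $|X|=2$ and a \emph{multiple flat} if $|X|\geq3$. Associativity is equivalent to Kohno's holonomy relations \cite{Kohno} for all these flats:
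\begin{equation}\label{e-hol}
[t_\alpha,t_X]=0,\qquad \alpha\in X,\qquad t_X=\sum_{\beta\in X}t_\beta .
\end{equation}
Alkadhem and Feigin \cite{AF} call the solutions \emph{oriented $\vee$-systems}. Equivalently, the torsion-free connections $d-\kappa\sum t_\alpha\,d\log\alpha$ are flat, and in this form the same objects were studied by de Borbon and Panov \cite{dBP1,dBP2}.

Here are three sources of examples.
\begin{enumerate}
\item The $t_\alpha$ are self-adjoint for a non-degenerate symmetric bilinear form. This is the case of Veselov's $\vee$-systems \cite{Ves,FV}, where $f$ is, up to linear terms, the gradient of a solution of the WDVV equations.
\item The $t_\alpha$ are multiples of orthogonal projections for a Hermitian inner product. These are the Dunkl systems of Couwenberg, Heckman and Looijenga \cite{CHL}, which include those of the finite complex reflection groups.
\item In dimension two the solutions come in large families \cite{AF}, and in general they preserve no form of either kind.
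\end{enumerate}

The definition in \cite{AF} was made in order to dispense with the metric, and (3) shows that this gives a much larger class in the plane. This raises the question whether the same happens in higher dimension. For real Euclidean $\vee$-systems, de Borbon, Panov and Veselov \cite{dBPV} proved that a system is determined by its arrangement and the lengths of its vectors, and that the possible squared lengths fill the relative interior of a rational polytope. They left the complex case open. Their method, which comes from \cite{dBP2}, depends on positivity.

We answer the question under two genericity assumptions, neither of which involves positivity. A system is \emph{irreducible} if no proper non-zero subspace of $V$ is invariant under all $t_\alpha$. Its \emph{weights} are $w_\alpha=\tr t_\alpha=\alpha(a_\alpha)$. We say that it has \emph{non-zero weights} if none of the numbers
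\[
w_\alpha,\qquad w_X=\frac12\sum_{\alpha\in X}w_\alpha\quad(X\text{ multiple}),
\qquad \nu=\frac1n\sum_{\alpha\in\Delta}w_\alpha
\]
vanishes. Our main result is the following.

\begin{theorem}\label{t-1}
Let $t=(t_\alpha)$ be an irreducible oriented $\vee$-system with non-zero weights $w=(w_\alpha)$ in dimension $n\geq3$. There are a linear subspace $W\subset\C^\Delta$, defined over $\Q$ and containing $w$, and linear maps $a_\alpha\colon W\to V$ with the following properties.
\begin{enumerate}
\item[(i)] For $x\in W$ the operators $t_\alpha(x)=\alpha\otimes a_\alpha(x)$ obey \eqref{e-hol} and have traces $x_\alpha$. Any oriented $\vee$-system on $\Delta$ with weights $x$ equals $t(x)$. In particular $t=t(w)$.
\item[(ii)] For real $x\in W$ the $t_\alpha(x)$ are self-adjoint for a non-zero Hermitian form. If $t(x)$ is irreducible, the form is non-degenerate and unique up to a real factor.
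\end{enumerate}
Moreover, every first order deformation of $\Delta$ preserving the flats is projectively trivial.
\end{theorem}

Thus for real weights $t$ is a Dunkl system, provided that we allow indefinite forms, and in general $t=t(\mathrm{Re}\,w)+i\,t(\mathrm{Im}\,w)$. Projective rigidity had been observed for the known three-dimensional $\vee$-systems by Schreiber and Veselov \cite{SV}.

The theorem constrains the arithmetic of $\Delta$. It also decides when a scalar prepotential exists, a question treated for planar examples in \cite{AF}.

\begin{theorem}\label{t-2}
Under the assumptions of Theorem \ref{t-1}:
\begin{enumerate}
\item[(i)] In a suitable basis the hyperplanes $\ker\alpha$ are defined over a number field which is totally real or CM.
\item[(ii)] The $t_\alpha$ are self-adjoint for a non-degenerate symmetric bilinear form if and only if these hyperplanes are real in a suitable basis.
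\end{enumerate}
\end{theorem}

In Section \ref{sec-2} we show that a system is determined by its arrangement and weights. In Section \ref{sec-3} we deduce that all first order deformations with fixed weights come from commuting Gaudin flows, so that they form an isotropic space. For rational weights the hard Lefschetz theorem forces this space to vanish, and Simpson's argument for rigid local systems \cite{Sim} then produces the Hermitian form. This is done in Section \ref{sec-4}. The two theorems are proved in Section \ref{sec-5}. We end with positive weights and with examples showing the role of the assumptions.

\section{Weights}\label{sec-2}
Operators act on covectors from the right, and $\langle X\rangle\subset V^*$ denotes the span of $X$. Until Section \ref{sec-6} we keep the assumptions of Theorem \ref{t-1}.

\subsection{Linear relations}
\begin{lemma}\label{l-lin}
Every oriented $\vee$-system satisfies
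\begin{equation}\label{e-lin}
\begin{array}{ll}
\alpha(a_\beta)=0,&\text{if $\{\alpha,\beta\}$ is a double flat},\\[2pt]
\gamma\, t_X=w_X\gamma,&\text{if $X$ is a multiple flat and $\gamma\in\langle X\rangle$}.
\end{array}
\end{equation}
\end{lemma}
\begin{proof}
Since $t_X$ commutes with the rank one operator $t_\alpha$, each $\alpha\in X$ is an eigenvector of $t_X$. For a double flat this is the first relation. For a multiple flat, $t_X$ has three distinct eigenlines in $\langle X\rangle$ and so acts there as a scalar. It maps $V^*$ into $\langle X\rangle$, hence this scalar is half of its trace.
\end{proof}

In particular $t_X^2=w_Xt_X$, so $t_\alpha$ and $t_X$ are diagonalizable. The sum $t_\Delta=\sum t_\alpha$ commutes with all $t_\alpha$, so $t_\Delta=\nu\,\mathrm{Id}$ by Schur's lemma, and $\Delta$ spans $V^*$.

Join two elements of $\Delta$ by an edge if they lie in a multiple flat. The resulting graph is connected. Otherwise the vectors $a_\beta$ with $\beta$ in one component would span an invariant subspace, on which all the remaining covectors vanish.

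\subsection{Uniqueness}
For fixed $\Delta$ the relations \eqref{e-lin} are linear in $(a_\alpha)\in V^\Delta$. Let $\mathcal L$ be the space of their solutions. We use Hirzebruch's inequality \cite{Hir} in the following form: if no $d-1$ among $d$ lines in the complex projective plane are concurrent, then the numbers of double and triple points satisfy $n_2+n_3\geq d$.

\begin{prop}\label{p-unique}
The weight map $\mathcal L\to\C^\Delta$ is injective.
\end{prop}
\begin{proof}
Let $(u_\alpha)\in\mathcal L$ with $\alpha(u_\alpha)=0$ for all $\alpha$. For $\beta$ in a multiple flat $X$, the linear function $\gamma\mapsto\gamma(u_\beta)$ on $\langle X\rangle$ vanishes at $\beta$, so it equals $b_\beta\det(\gamma,\beta)$ for some $b_\beta\in\C$. Now \eqref{e-lin} reads $\sum_{\beta\in X}b_\beta\beta^2=0$ in $\mathrm{Sym}^2\langle X\rangle$. Any three of these squares are linearly independent. Together with the first relation in \eqref{e-lin}, this shows that for every flat $X$
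\begin{equation}\label{e-four}
\#\{\beta\in X: u_\beta\notin X^\perp\}\quad\text{is zero or at least four.}
\end{equation}

Suppose first that $n=3$. Of the connectedness of $\Delta$ we use only that there are at least two multiple flats. View $\Delta$ as a set of lines in $\mathbb P(V)$, and assume that $S=\{\alpha:u_\alpha\neq0\}$ is not empty. For $\alpha\in S$ the point $[u_\alpha]$ lies on the line $\alpha$. By \eqref{e-four}, every other intersection point of $\Delta$ on this line belongs to at least four lines of $S$. Since $\Delta$ is not a pencil, such a point exists, and $|S|\geq4$.

If the lines of $S$ pass through a point $O$, then a line of $\Delta$ avoiding $O$ contains all the points $[u_\alpha]$, $\alpha\in S$. There is only one such line, so $O$ is the only multiple point, which we have excluded. If all lines of $S$ but one are concurrent, the last one carries at least three double points of $S$, which is also impossible. In the remaining case Hirzebruch's inequality applies to $S$. But each line of $S$ carries at most one double or triple point of $S$, so $2n_2+3n_3\leq|S|$, a contradiction.

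Now let $n>3$. We show that $\beta(u_\alpha)=0$ for all $\alpha\neq\beta$, and may assume that they lie in a multiple flat $X$. By connectedness another multiple flat $X'$ meets $X$. The set $\Delta'=\Delta\cap\langle X\cup X'\rangle$ has rank three. The first case, applied in $V/\Delta'^\perp$, gives $u_\alpha\in\Delta'^\perp$.
\end{proof}

\section{Gaudin flows}\label{sec-3}
We work over the dual numbers $\C[\e]$, $\e^2=0$. Let $\mathcal T$ be the space of tuples of the form $\dot t_\alpha=[k_\alpha,t_\alpha]$, $k_\alpha\in\End V$, such that the $t_\alpha+\e\dot t_\alpha$ obey \eqref{e-hol}. Let $\mathcal T_0$ be the subspace of tuples $([k,t_\alpha])$ with $k$ independent of $\alpha$. For $\dot t\in\mathcal T$ the sum $\sum\dot t_\alpha$ is traceless and commutes with all $t_\alpha$, so it vanishes.

A \emph{deformation of $\Delta$} is a tuple $\alpha_\e=\alpha+\e\dot\alpha$ such that, for every flat $X$, the $\alpha_\e$ with $\alpha\in X$ lie in a free direct summand $P_X\subset V^*[\e]$ of rank two. It is \emph{trivial} if there is $M\in\End V$ with $\dot\alpha\equiv\alpha M$ modulo $\C\alpha$ for all $\alpha$.

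\subsection{From deformations of $\Delta$ to deformations of $t$}
Given a deformation of $\Delta$, choose a generator $\Omega_X+\e\dot\Omega_X$ of each $\Lambda^2P_X$. For distinct $\alpha,\beta\in X$ define $\lambda_{\alpha\beta}\neq0$ and $c_{\alpha\beta}=c_{\beta\alpha}$ by
\begin{equation}\label{e-c}
\alpha_\e\wedge\beta_\e=\lambda_{\alpha\beta}(1+\e c_{\alpha\beta})(\Omega_X+\e\dot\Omega_X),
\end{equation}
and put
\begin{equation}\label{e-flow}
g_\alpha=\sum_{\beta\neq\alpha}c_{\alpha\beta}t_\beta,\qquad \dot t_\alpha=[g_\alpha,t_\alpha].
\end{equation}
Changing the generator for $X$ adds a multiple of $t_X-t_\alpha$ to $g_\alpha$, so $\dot t$ does not depend on the choices. In particular, on each flat separately we may take for $c_{\alpha\beta}$ the logarithmic derivative in $\e$ of
\begin{equation}\label{e-det}
\alpha_\e(p)\beta_\e(q)-\alpha_\e(q)\beta_\e(p),
\end{equation}
for any $p,q\in V[\e]$ making this expression invertible.

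\begin{lemma}\label{l-flow}
Let $\dot t$ be given by \eqref{e-flow}.
\begin{enumerate}
\item[(i)] For every flat $X$ there is $K_X\in\End V$ such that
\[
\dot t_\alpha=\Big[K_X+\sum_{\beta\in X\smallsetminus\{\alpha\}}c_{\alpha\beta}t_\beta,\;t_\alpha\Big],\qquad\alpha\in X.
\]
Consequently $\dot t_X=[K_X,t_X]$ and $\dot t\in\mathcal T$.
\item[(ii)] With $M=\sum_\beta\dot\beta\otimes a_\beta$ we have $\alpha g_\alpha\equiv-\nu\dot\alpha+\alpha M$ modulo $\C\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $p\in V[\e]$ annihilated by $P_X$ such that $\gamma_\e(p)$ is invertible for all $\gamma\notin X$. Choose $q$ such that $\alpha_\e(q)$ is invertible for all $\alpha\in X$. Use \eqref{e-det} on all the other flats that meet $X$. For $\alpha\in X$ and $\gamma\notin X$ it equals $-\alpha_\e(q)\gamma_\e(p)$, so $c_{\alpha\gamma}$ has the form $c_\alpha+c_\gamma$. Since $\sum_{\gamma\notin X}t_\gamma=t_\Delta-t_X$ commutes with $t_\alpha$, the formula holds with $K_X=\sum_{\gamma\notin X}c_\gamma t_\gamma$.

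The terms $c_{\alpha\beta}[t_\beta,t_\alpha]$ with $\alpha,\beta\in X$ commute with $t_X$ and cancel in pairs in $\dot t_X$. The remaining terms are an infinitesimal conjugation. Hence \eqref{e-hol} is preserved.

(ii) For a flat $X\ni\alpha$ we have $\alpha\wedge\alpha t_X=0$, that is, $\sum_{\beta\in X\smallsetminus\{\alpha\}}\alpha(a_\beta)\lambda_{\alpha\beta}=0$. Multiply the coefficient of $\e$ in \eqref{e-c} by $\alpha(a_\beta)$ and sum over $\beta\neq\alpha$. The terms with $\dot\Omega_X$ drop out, and we get
\[
\alpha\wedge\alpha g_\alpha=\sum_{\beta\in\Delta}\alpha(a_\beta)\,(\dot\alpha\wedge\beta+\alpha\wedge\dot\beta)
=\nu\,\dot\alpha\wedge\alpha+\alpha\wedge\alpha M .
\]
Here the term $\beta=\alpha$ is zero, and we have used $t_\Delta=\nu\,\mathrm{Id}$.
\end{proof}

\subsection{Isotropy}
Let $r$ be an operator. On tangent vectors $[k,r]$, $[k',r]$ to its conjugacy class, the Kirillov--Kostant form takes the value $\tr(r[k,k'])$.

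\begin{prop}\label{p-iso}
Let $\dot t,\dot t'\in\mathcal T$. For every multiple flat $X$ the vectors $\dot t_X,\dot t'_X$ are tangent to the conjugacy class of $t_X$. The values $\omega_\alpha$ and $\omega_X$ of the Kirillov--Kostant forms on $(\dot t_\alpha,\dot t'_\alpha)$ and $(\dot t_X,\dot t'_X)$ satisfy
\[
\sum_{\alpha\in\Delta}\omega_\alpha=0,\qquad \sum_{\alpha\in X}\omega_\alpha=\omega_X .
\]
\end{prop}
\begin{proof}
Write $\dot t_\alpha=[k_\alpha,t_\alpha]$. Then
\[
t_\alpha+\e\dot t_\alpha=(\alpha-\e\,\alpha k_\alpha)\otimes(a_\alpha+\e\,k_\alpha a_\alpha).
\]
We claim that $\dot\alpha=-\alpha k_\alpha$ defines a deformation of $\Delta$. Let $X$ be multiple. Since $w_X\neq0$, the module $V^*[\e]$ splits under $t_X+\e\dot t_X$ into a free summand of rank two and a summand on which this operator is nilpotent. For $\alpha\in X$ the covector $\alpha_\e$ is an eigenvector with invertible eigenvalue, so it lies in the first summand.

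Fix generic $p,q\in V$. After rescaling the $\alpha_\e$, we may assume that $\alpha_\e(q)=1$. Write $\alpha_\e(p)=z_\alpha+\e\dot z_\alpha$, with distinct $z_\alpha$. Then \eqref{e-det} gives
\begin{equation}\label{e-z}
c_{\alpha\beta}=\frac{\dot z_\alpha-\dot z_\beta}{z_\alpha-z_\beta}.
\end{equation}
Let $g_\alpha$ and $M$ be as in Lemma \ref{l-flow}. By part (ii) of that lemma, $\alpha$ is an eigenvector of $k_\alpha-\nu^{-1}(g_\alpha-M)$. Hence $\dot t_\alpha-\nu^{-1}[g_\alpha-M,t_\alpha]$ has the form $\alpha\otimes u_\alpha$ with $\alpha(u_\alpha)=0$. This tuple is in $\mathcal T$, and the proof of Lemma \ref{l-lin}, carried out over $\C[\e]$, shows that $(u_\alpha)\in\mathcal L$. By Proposition \ref{p-unique},
\[
\nu\,\dot t_\alpha=[g_\alpha-M,t_\alpha].
\]
The first assertion now follows from Lemma \ref{l-flow} (i).

Let $Y$ be $\Delta$ or a multiple flat. We have shown that for $\alpha\in Y$ we can take
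\[
k_\alpha=K+\nu^{-1}\sum_{\beta\in Y\smallsetminus\{\alpha\}}c_{\alpha\beta}t_\beta,
\]
with $K$ independent of $\alpha$ and $c_{\alpha\beta}$ as in \eqref{e-z}. The same holds for $\dot t'$, with the same $z_\alpha$. In $\sum_{\alpha\in Y}\tr(t_\alpha[k_\alpha,k'_\alpha])$ the terms containing just one of $K,K'$ cancel by the symmetry of $c$ and $c'$. Thus
\[
\sum_{\alpha\in Y}\omega_\alpha=\tr(t_Y[K,K'])+\nu^{-2}\sum_{\alpha,\beta,\gamma}c_{\alpha\beta}c'_{\alpha\gamma}\tr(t_\alpha[t_\beta,t_\gamma]),
\]
with the last sum over distinct elements of $Y$. The trace in it is skew-symmetric in $\alpha,\beta,\gamma$. So this sum vanishes by Arnold's relation
\[
\eta_{\alpha\beta}\wedge\eta_{\alpha\gamma}+\eta_{\beta\gamma}\wedge\eta_{\beta\alpha}+\eta_{\gamma\alpha}\wedge\eta_{\gamma\beta}=0,
\qquad\eta_{\alpha\beta}=d\log(z_\alpha-z_\beta).
\]
The remaining term is $\omega_X$ if $Y=X$, and zero if $Y=\Delta$ because $t_\Delta$ is scalar.
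\end{proof}

\begin{remark}
With the coefficients \eqref{e-z}, formula \eqref{e-flow} is the right-hand side of the Schlesinger equations. The last step of the proof is the Poisson commutativity of their hamiltonians $\sum_{\beta\neq\alpha}\tr(t_\alpha t_\beta)/(z_\alpha-z_\beta)$, which are those of the classical Gaudin model, see \cite{JMMS}.
\end{remark}

\section{The case of rational weights}\label{sec-4}
In this section all $w_\alpha$ are rational.

\subsection{Local systems on projective surfaces}
We need two results of non-abelian Hodge theory. Let $(L,\nabla)$ be a flat bundle with semisimple monodromy on a smooth projective surface $Z$.
\begin{enumerate}
\item[(H1)] Multiplication by an ample class is an isomorphism $H^1(Z,L)\to H^3(Z,L)$ (\cite{Sim}, Lemma 2.6).
\item[(H2)] $L$ has a harmonic metric (\cite{Cor}; \cite{Sim}, Sections 1 and 4). It gives a decomposition $\nabla=\nabla^u+\theta+\theta^*$, with $\nabla^u$ unitary and $\theta$ of type $(1,0)$, which does not depend on the choice of harmonic metric. The connections $\nabla_s=\nabla^u+e^{is}\theta+e^{-is}\theta^*$ are flat for all real $s$.
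\end{enumerate}

A generic projective plane in $\mathbb P(V)$ meets the hyperplanes in lines whose intersection points correspond to the flats. Let $U$ be the complement of these lines and $\bar U$ its wonderful model, the blow-up of the plane at the multiple points. Its boundary consists of the proper transforms $D_\alpha$ and the exceptional curves $D_X$. The traceless parts $t^0_\alpha$ of the $t_\alpha$ add up to zero, so
\[
\nabla=d-\kappa\sum_{\alpha\in\Delta}t^0_\alpha\,d\log\alpha
\]
is a flat connection on $U\times V$. We take $\kappa>0$ rational and so small that all $|\kappa w_\alpha|$ and $|\kappa w_X|$ are less than one. The monodromy $\rho_\kappa$ along a meridian $\mu_\alpha$ of $D_\alpha$ satisfies
\begin{equation}\label{e-mon}
\rho_\kappa(\mu_\alpha)=1+2\pi i\kappa\,t^0_\alpha+O(\kappa^2).
\end{equation}
By Burnside's theorem $\rho_\kappa$ is irreducible for small $\kappa$, which we also assume.

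The residues are non-resonant, so the monodromies around $D_\alpha$ and $D_X$ are conjugate to $\exp(2\pi i\kappa t^0_\alpha)$ and $\exp(2\pi i\kappa t^0_X)$. They have finite order, dividing some $m\geq2$. Let $Z\to\bar U$ be the Kummer covering with group $\Gamma=H_1(U,\mathbb Z/m)$. It is a smooth projective surface, ramified with index $m$ along each boundary component \cite{Hir}.

Let $G$ be the quotient of $\pi_1(U)$ by the normal closure of the $m$th powers of the meridians of all boundary components. Then $G$ is an extension of $\Gamma$ by $\pi_1(Z)$, and its representations are the $\Gamma$-equivariant local systems on $Z$. In particular $\rho_\kappa$ defines such a local system $L$. It is semisimple by Clifford's theorem, and hence so is $\End L$.

\subsection{Rigidity}
Put $H=H^1(G,\End\rho_\kappa)=H^1(Z,\End L)^\Gamma$.

\begin{lemma}\label{l-coh}
The map $\dot t\mapsto\xi=\sum\dot t_\alpha\,d\log\alpha$ induces an isomorphism $\mathcal T/\mathcal T_0\cong H$.
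\end{lemma}
\begin{proof}
No residue of the connection on $\End V$ has a non-zero integer eigenvalue. By the theorem of Esnault, Schechtman and Viehweg \cite{ESV}, the cohomology $H^*(U,\End\rho_\kappa)$ is therefore computed by the complex of global logarithmic forms with values in $\End V$. Its $1$-cocycles are the forms $\sum x_\alpha\,d\log\alpha$ such that $\sum x_\alpha=0$ and the $t_\alpha+\e x_\alpha$ obey \eqref{e-hol}. Its $1$-coboundaries are the elements of $\mathcal T_0$.

A class comes from $G$ if and only if its restriction to every meridian is zero. Let $r=t_\alpha$ or $t_X$ belong to a boundary component, and let $y$ be a coordinate on a transversal disc. A holomorphic gauge transformation, equal to $1$ at the origin, brings the connection on $\End V$ to the form $d-\kappa\,\mathrm{ad}(r)\,dy/y$. Comparing Laurent coefficients, we see that a logarithmic form is exact on the punctured disc if and only if its residue has the form $[k,r]$. In that case it has a holomorphic primitive $\phi$ with
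\begin{equation}\label{e-prim}
\phi(0)=k/\kappa .
\end{equation}
For the curves $D_\alpha$ these conditions define $\mathcal T$. For the curves $D_X$ they then hold by Proposition \ref{p-iso}.
\end{proof}

\begin{prop}\label{p-rigid}
We have $H=0$, and every deformation of $\Delta$ is trivial.
\end{prop}
\begin{proof}
Let $C\subset\bar U$ be a smooth very ample curve transversal to the boundary. Its preimage $\tilde C\subset Z$ is smooth and ample. By (H1) and Poincar\'e duality, the pairing $\int_{\tilde C}\tr(\xi\cup\xi')$ on $H^1(Z,\End L)$ is non-degenerate. It is $\Gamma$-invariant, so it remains non-degenerate on $H$.

Let $\xi,\xi'$ come from $\dot t,\dot t'\in\mathcal T$. On $\tilde C$ they are differentials of the second kind with coefficients in $\End L$. Their cup product is therefore $\pm2\pi i$ times the sum of the residues of $\tr(\phi\,\xi')$ at the boundary points, where $\phi$ is a local primitive of $\xi$. By \eqref{e-prim}, the residue at a point of $C$ is $\kappa^{-1}\tr(k[k',r])=\kappa^{-1}\tr(r[k,k'])$. Thus
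\[
\int_{\tilde C}\tr(\xi\cup\xi')=\pm\frac{2\pi i\,|\Gamma|}{\kappa}\;C\cdot\Big(\sum_\alpha\omega_\alpha D_\alpha+\sum_X\omega_XD_X\Big).
\]
By Proposition \ref{p-iso}, the divisor in parentheses is the pull-back of a combination of lines of total degree $\sum\omega_\alpha=0$. So the pairing vanishes identically on $H$, and $H=0$.

It follows that $\mathcal T=\mathcal T_0$. For any deformation of $\Delta$ there is then an operator $k$ with $[g_\alpha,t_\alpha]=[k,t_\alpha]$ for all $\alpha$. Hence $\alpha g_\alpha\equiv\alpha k$ modulo $\C\alpha$, and the deformation is trivial by Lemma \ref{l-flow} (ii).
\end{proof}

\subsection{The Hermitian form}
\begin{prop}\label{p-herm}
The $t_\alpha$ are self-adjoint for a non-degenerate Hermitian form.
\end{prop}
\begin{proof}
We follow the argument for rigid local systems in \cite{Sim}, Section 4. The decomposition in (H2) is canonical, hence $\Gamma$-invariant. Averaging a harmonic metric gives a $\Gamma$-invariant metric for which $\nabla^u$ is unitary and $\theta+\theta^*$ is self-adjoint. So the $\nabla_s$, $0\leq s\leq\pi$, give a path of representations of $G$ from $\rho_\kappa$ to its Hermitian dual.

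The conjugacy class of $\rho_\kappa$ in $\mathrm{Hom}(G,GL(V))$ is open because $H=0$ \cite{Weil}, and closed because $\rho_\kappa$ is irreducible. It thus contains the whole path. Hence $\rho_\kappa$ preserves a non-zero sesquilinear form, and therefore a non-zero Hermitian form $h_\kappa$.

Normalize $h_\kappa$ to have norm one and let $h$ be a limit point as $\kappa\to0$. By \eqref{e-mon} the $t^0_\alpha$ are self-adjoint for $h$, and so are the $t_\alpha$. The kernel of $h$ is an invariant subspace, so it is zero.
\end{proof}

\section{Arbitrary weights}\label{sec-5}
\subsection{The space of weights}
Let $R\subset(\End V)^\Delta$ be the variety of tuples of operators of rank at most one obeying \eqref{e-hol}. Their kernels are not prescribed. Let $R_0$ be any irreducible component of $R$ through $t$. It is invariant under scaling and conjugation. Let $W\subset\C^\Delta$ be the Zariski closure of its image under $s\mapsto(\tr s_\alpha)$. The proof of the next lemma compares two algebraic structures through the exponential map, in the spirit of \cite{Sim2}.

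\begin{lemma}\label{l-rat}
$W$ is a linear subspace defined over $\Q$.
\end{lemma}
\begin{proof}
Let $\pi$ be the fundamental group of $V\smallsetminus\bigcup\ker\alpha$. The monodromy of $d-\sum s_\alpha\,d\log\alpha$ is a holomorphic map from the space of all solutions of \eqref{e-hol} to $\mathrm{Hom}(\pi,GL(V))$. By the theorem of Chen and Kohno \cite{Chen,Kohno}, the universal monodromy identifies the completed group algebra of $\pi$ with the completed enveloping algebra of the holonomy Lie algebra. So our map identifies the formal neighbourhoods of $0$ and of the trivial representation. It is therefore an isomorphism between analytic neighbourhoods of these points, cf.\ \cite{Hain}.

For small $s$ the monodromy along $\mu_\alpha$ is conjugate to $\exp(2\pi is_\alpha)$. Thus near $0$ the variety $R$ corresponds to the algebraic variety $R'$ of representations $\rho$ with $\mathrm{rk}(\rho(\mu_\alpha)-1)\leq1$ for all $\alpha$. A small neighbourhood of a general point of $R_0$ close to $0$ is mapped onto an open subset of an irreducible component of $R'$. On this component the algebraic map $\rho\mapsto(\det\rho(\mu_\alpha))$ has generic rank $\dim W$. So the closure $T\subset(\C^*)^\Delta$ of its image has dimension $\dim W$, and $\exp(2\pi iW)\subset T$ by analytic continuation.

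If $x\in W$, then $\C x\subset W$, and the Zariski closure of $\exp(2\pi i\,\C x)$ is a subtorus contained in $T$. Hence $x$ lies in a rational subspace of dimension at most $\dim W$. There are countably many such subspaces and $W$ is irreducible. So one of them contains $W$, and thus equals $W$.
\end{proof}

\subsection{Proof of Theorem \ref{t-1}}
Let $\mathcal C$ be the variety of spanning tuples of distinct points of $\mathbb P(V^*)$, indexed by $\Delta$, in which three points are collinear exactly when their indices lie in a flat. A linear map fixing all points of such a tuple is scalar on each multiple flat, hence scalar by connectedness. So all $PGL(V)$-orbits in $\mathcal C$ have the same dimension, and they are closed.

Let $s\in R_0$ be close to $t$ and let $X$ be a multiple flat. The operator $s_X$ has two eigenvalues close to $w_X$, counted with multiplicity, and the others are close to $0$. The covectors of the rank one operators $s_\alpha$, $\alpha\in X$, are eigenvectors of $s_X$ with eigenvalues close to $w_X$, so they lie in a plane. This is a Zariski closed condition, and therefore it holds on all of $R_0$.

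Consequently, the irreducible tuples with non-zero weights whose covectors define a point of $\mathcal C$ form a Zariski open subset $R_0^\circ\subset R_0$ containing $t$. Each of them is an oriented $\vee$-system on its own set of covectors.

By Lemma \ref{l-rat} some $s\in R_0^\circ$ has rational weights. By Proposition \ref{p-rigid} the orbit of its image in $\mathcal C$ is open. This orbit is also closed and $R_0^\circ$ is connected, so it contains the image of all of $R_0^\circ$. It is thus the orbit of $\Delta$, which proves the last assertion of the theorem.

Every point of $R_0^\circ$ is now conjugate to an oriented $\vee$-system on $\Delta$. So the image of the injective linear map $\mathcal L\to\C^\Delta$ contains a dense subset of $W$, and hence $W$. Let $x\mapsto(a_\alpha(x))$ be the inverse map on $W$. The relations \eqref{e-hol} hold for $t(x)$ on a dense subset of $W$, hence everywhere. With Lemma \ref{l-lin} and Proposition \ref{p-unique}, this proves (i).

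The rational $x$ for which $t(x)$ is irreducible with non-zero weights are dense among the real points of $W$. For them (ii) is Proposition \ref{p-herm}. Passing to a limit of forms of norm one, we get a non-zero form for every real $x$. If $t(x)$ is irreducible, the kernel of the form is zero, and uniqueness follows from Schur's lemma. \qed

\subsection{Proof of Theorem \ref{t-2}}
(i) The variety $\mathcal C$ is defined over $\Q$ and the orbit of $\Delta$ is open, so we may assume that $\Delta$ is defined over $\bar\Q$. Replace $t$ by an irreducible $t(x)$ with non-zero rational weights. By Proposition \ref{p-unique} it is also defined over $\bar\Q$. So the traces of all products of the $t_\alpha$ generate a number field $F$.

For every automorphism $\sigma$ of $\C$, Proposition \ref{p-herm} applies to the conjugate system $t^\sigma$ and gives
\[
\overline{\sigma\big(\tr(t_{\alpha_1}\cdots t_{\alpha_l})\big)}=\sigma\big(\tr(t_{\alpha_l}\cdots t_{\alpha_1})\big).
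\]
Thus complex conjugation induces the same automorphism of $F$ under all embeddings $F\to\C$. This means that $F$ is totally real or CM.

Fix $\beta\in\Delta$ and let $P$ run over the products of the $t_\alpha$. By irreducibility the vectors $Pa_\beta$ span $V$ and the covectors $\beta P$ span $V^*$. Their pairings $\beta(PP'a_\beta)=\tr(t_\beta PP')$ lie in $F$. So in a basis chosen among these vectors, all these covectors have coordinates in $F$. Finally, each $\alpha$ is proportional to a non-zero covector $\beta Pt_\alpha$.

(ii) Suppose that $\Delta$ is real. For real $x\in W$ the operators $t_\alpha(x)$ are then real, by Proposition \ref{p-unique}. So they are self-adjoint for both the real and the imaginary part of their Hermitian form. Let $t(x)$ be irreducible and let $b$ be the imaginary part. The form $b(t_\alpha(x)u,v)$ is skew-symmetric of rank at most one, hence zero. The images of the $t_\alpha(x)$ span $V$, so $b=0$, and the real part is a non-zero symmetric form. The existence of such a form is a Zariski closed condition on $x\in W$. It therefore holds at $w$, where the form is non-degenerate by irreducibility.

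Conversely, let the $t_\alpha$ be self-adjoint for a non-degenerate symmetric form. Taking adjoints is an automorphism of $R$ which fixes $t$ and preserves weights. It maps $R_0$ to a component through $t$ with the same space $W$. The proof of Theorem \ref{t-1} applies to that component too. So for general $x\in W$ the adjoint of $t(x)$ is conjugate to a system on $\Delta$ with weights $x$, that is, to $t(x)$.

Take such an $x$ rational, with $t(x)$ irreducible and of non-zero weights. Then the $t_\alpha(x)$ are self-adjoint for a non-degenerate bilinear form and for a non-degenerate Hermitian form. The two forms differ by an invertible antilinear operator $J$ commuting with all $t_\alpha(x)$. By Schur's lemma $J^2$ is a scalar, and it is positive because $J$ preserves the line $\C a_\alpha(x)$. A multiple of $J$ is thus a real structure on $V$ preserving every hyperplane $\ker\alpha$. \qed

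\section{Positive weights and examples}\label{sec-6}
For positive weights satisfying a stability condition, Proposition \ref{p-unique} combines with the variational argument of de Borbon and Panov \cite{dBP2} to show that the form is definite.

\begin{prop}\label{p-pos}
Let $t$ be an irreducible oriented $\vee$-system in dimension $n\geq3$ with positive weights. Assume that
\[
\sum_{\alpha\in\Delta\cap E}w_\alpha<\nu\dim E
\]
for all proper non-zero subspaces $E\subset V^*$. Then $t$ is a Dunkl system in the sense of \cite{CHL}.
\end{prop}
\begin{proof}
The inequalities say that the weighted configuration $\Delta$ is stable. By the Kempf--Ness theorem (see \cite{dBP2}) there is a Hermitian inner product such that $\sum s_\alpha=\nu\,\mathrm{Id}$, where $s_\alpha$ is $w_\alpha$ times the orthogonal projection with kernel $\ker\alpha$. For a double flat we have $\tr(s_\alpha s_\beta)\geq0=\tr(t_\alpha t_\beta)$, and for a multiple flat $\tr s_X^2\geq2w_X^2=\tr t_X^2$. Expanding $\tr s_\Delta^2=\tr t_\Delta^2$ over the flats shows that all these inequalities are equalities. This is equivalent to \eqref{e-lin} for $s$. Hence $s=t$ by Proposition \ref{p-unique}.
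\end{proof}

The Lauricella systems (see \cite{CHL}) illustrate the general case. Let $V=\C^{n+1}/\C(1,\dots,1)$ and
\[
\alpha_{ij}=z_i-z_j,\qquad a_{ij}=c_je_i-c_ie_j,\qquad 0\leq i<j\leq n .
\]
Here $w_{ij}=c_i+c_j$ and $\nu=\sum c_i$. For non-zero real $c_i$ with $\nu\neq0$, the Hermitian form is $\sum c_i|z_i|^2$ on the hyperplane $\sum c_iz_i=0$. It is indefinite when $c_0$ is small and negative and the other $c_i$ are positive. So indefinite forms occur even for positive weights.

\emph{Reducible systems.} Take $c_0=0$ and the other $c_i$ positive. The weights are non-zero, but the vectors $a_{0j}$ are all proportional while the covectors $\alpha_{0j}$ are not. So no non-degenerate form makes the operators self-adjoint.

\emph{The case $\nu=0$.} Take $n=4$ and general $c_i$ with sum zero. The $a_{ij}$ lie in the hyperplane $\sum c_iz_i=0$ and define an irreducible system there. Its arrangement is a general Desargues configuration of ten lines, which is not rigid.

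\emph{Dimension two.} For $k\geq3$ covectors in the plane the only condition is that $\sum t_\alpha$ be scalar. The solutions with given non-zero real weights form an affine space of complex dimension $k-3$. A non-degenerate Hermitian form determines at most one of them, and up to a factor such forms depend on three real parameters. For $k\geq5$ the general solution therefore preserves none.

We do not know whether the conditions $w_\alpha\neq0$ and $w_X\neq0$ can be dropped from Theorem \ref{t-1}. Our argument covers a system in which one of these numbers vanishes only when it is a member $t(x)$ of one of the families above.

\begin{thebibliography}{99}
\bibitem{AF} M. Alkadhem and M. Feigin, \emph{Oriented $\vee$-systems}, arXiv:2611.08326.
\bibitem{dBP1} M. de Borbon and D. Panov, \emph{Polyhedral K\"ahler cone metrics on $\C^n$ singular at hyperplane arrangements}, arXiv:2106.13224.
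\bibitem{dBP2} M. de Borbon and D. Panov, \emph{The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections}, arXiv:2601.15430.
\bibitem{dBPV} M. de Borbon, D. Panov and A. P. Veselov, \emph{Euclidean $\vee$-systems and real PK arrangements}, arXiv:2607.04859.
\bibitem{Chen} K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.
\bibitem{Cor} K. Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. \textbf{28} (1988), 361--382.
\bibitem{CHL} W. Couwenberg, G. Heckman and E. Looijenga, \emph{Geometric structures on the complement of a projective arrangement}, Publ. Math. IH\'ES \textbf{101} (2005), 69--161.
\bibitem{ESV} H. Esnault, V. Schechtman and E. Viehweg, \emph{Cohomology of local systems on the complement of hyperplanes}, Invent. Math. \textbf{109} (1992), 557--561.
\bibitem{FV} M. V. Feigin and A. P. Veselov, \emph{$\vee$-systems, holonomy Lie algebras and logarithmic vector fields}, Int. Math. Res. Not. (2018), 2070--2098.
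\bibitem{Hain} R. Hain, \emph{On a generalization of Hilbert's 21st problem}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 609--627.
\bibitem{Hir} F. Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, in: Arithmetic and Geometry II, Progr. Math. \textbf{36}, Birkh\"auser, 1983, 113--140.
\bibitem{JMMS} M. Jimbo, T. Miwa, Y. M\^ori and M. Sato, \emph{Density matrix of an impenetrable Bose gas and the fifth Painlev\'e transcendent}, Physica D \textbf{1} (1980), 80--158.
\bibitem{Kohno} T. Kohno, \emph{On the holonomy Lie algebra and the nilpotent completion of the fundamental group of the complement of hypersurfaces}, Nagoya Math. J. \textbf{92} (1983), 21--37.
\bibitem{LM} A. Losev and Yu. Manin, \emph{Extended modular operad}, in: Frobenius Manifolds, Aspects Math. \textbf{E36}, Vieweg, 2004, 181--211.
\bibitem{SV} V. Schreiber and A. P. Veselov, \emph{On deformation and classification of $\vee$-systems}, J. Nonlinear Math. Phys. \textbf{21} (2014), 543--583.
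\bibitem{Sim} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES \textbf{75} (1992), 5--95.
\bibitem{Sim2} C. Simpson, \emph{Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993), 361--401.
\bibitem{Ves} A. P. Veselov, \emph{Deformations of the root systems and new solutions to generalised WDVV equations}, Phys. Lett. A \textbf{261} (1999), 297--302.
\bibitem{Weil} A. Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. \textbf{80} (1964), 149--157.
\end{thebibliography}

\end{document}
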